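\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathsf{id}}

\title{Staircase positivity of triple Schubert calculus}
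\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}
\begin{abstract}
Gao and Xiong showed that triple Schubert coefficients are nonnegative polynomials in the differences $t_i-y_j$. This says nothing about the signs of the equivariant terms when $\y=\t$. We show, in cohomology and in $K$-theory, that only the squarefree monomials indexed by staircase diagrams are needed. The resulting expansion specializes term by term to the type $A$ positivity theorems of Graham and of Anderson--Griffeth--Miller. We determine all real points at which every triple Schubert coefficient is nonnegative, and show that the expansion accounts for each of them. In cohomology we sharpen it to a sum over barred tableaux, and extend it to quantum cohomology in every Lie type.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The double Schubert polynomials $\S_w(\x;\t)$, $w\in S_\infty$, represent the Schubert classes in the equivariant cohomology of flag varieties. Their $K$-theoretic counterparts are the double Grothendieck polynomials $\G_w(\x;\t)$, which depend on a parameter $\beta$ and reduce to $\S_w(\x;\t)$ at $\beta=0$. Triple Schubert calculus studies products whose factors have independent secondary alphabets:
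\begin{equation}\label{eq:main}
\G_u(\x;\y)\cdot\G_v(\x;\t)=\sum_{w\in S_\infty}\tilde c_{u,v}^{\,w}(\y,\t)\cdot\G_w(\x;\t).
\end{equation}
We write $c_{u,v}^w(\y,\t)$ for the coefficient at $\beta=0$, and put $a\ominus b=(a-b)/(1+\beta b)$.

Graham \cite{Graham} proved that $c_{u,v}^w(\t,\t)\in\N[t_i-t_j]_{i>j}$, and Anderson, Griffeth and Miller \cite{AGM} extended this to $K$-theory. Gao and Xiong \cite{GX} proved Samuel's conjecture \cite{Samuel} that $c_{u,v}^w(\y,\t)\in\N[t_i-y_j]_{i,j\ge1}$. Their theorem does not specialize to Graham's, because both $t_i-t_j$ and $t_j-t_i$ become generators at $\y=\t$. We give one expansion that contains all three statements.

A \emph{diagram} is a finite set $D$ of cells $(i,j)$, $i,j\ge1$, in matrix coordinates. The \emph{walk} of $D$ starts at $(1,1)$. It steps east from a cell of $D$, and southeast from any other cell. Let $p_D(j)$ be its row in column $j$. We call $D$ a \emph{staircase diagram} if no cell of $D$ lies above the walk, that is, if $i\ge p_D(j)$ for all $(i,j)\in D$.

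\begin{theorem}\label{thm:main}
Let $u,v,w\in S_\infty$ and $d=\ell(u)+\ell(v)-\ell(w)$. There is a finite expansion
\begin{equation}\label{eq:stair}
\tilde c_{u,v}^{\,w}(\y,\t)=\sum_D m_D\,\beta^{|D|-d}\prod_{(i,j)\in D}(t_i\ominus y_j),\qquad m_D\in\N,
\end{equation}
over staircase diagrams $D$ with $|D|\ge d$. For every $\sigma\in S_\infty$ there is also such an expansion with the factors $t_{\sigma(i)}\ominus y_j$.
\end{theorem}

For example, $c_{s_2,\id}^{\id}$ equals both $(t_1-y_1)+(t_2-y_2)$ and $(t_1-y_2)+(t_2-y_1)$, and only the first expression is allowed. If $D$ avoids the main diagonal, then its walk is the main diagonal. This has the following consequence.

\begin{corollary}\label{cor:graham}
At $\y=\t$, each product in \eqref{eq:stair} either vanishes or is a product of distinct factors $t_i\ominus t_j$ with $i>j$.
\end{corollary}

Forgetting the shape of the diagrams leaves the theorem of Gao and Xiong at $\beta=0$, and their $K$-theoretic conjecture for general $\beta$. The restriction on the shape is the point of this paper.

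Explicit positive formulas in two alphabets are known for Grassmannian permutations \cite{MS,KT}, for separated descents \cite{Samuel,FGX}, under a domination hypothesis \cite{SamuelDom}, and for $K$-theoretic Pieri products \cite{SamuelK}. Formulas that remain positive at $\y=\t$ are studied in \cite{KT,Molev} and \cite[Section 6]{Samuel}. For $v=w=\id$ the coefficient is $\G_u(\t;\y)$, and the bumpless pipe dream formulas \cite{LLS,Weigandt} are the model for \eqref{eq:stair}. Hwang \cite{Hwang} gave another proof of positivity at $\y=\mathbf 0$.

Our second result shows that \eqref{eq:stair} explains every real specialization at which all $c_{u,v}^w$ are nonnegative. Call a pair $(\y,\t)$ of real sequences \emph{admissible} if
\begin{equation}\label{eq:adm}
\#\{i\mid t_i=a\}\le\#\{l<j\mid y_l=a\}\qquad\text{for all $j$ and all real }a<y_j.
\end{equation}

\begin{theorem}\label{thm:region}\leavevmode
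\begin{enumerate}
\item A real pair $(\y,\t)$ satisfies $c_{u,v}^w(\y,\t)\ge0$ for all $u,v,w\in S_\infty$ if and only if it is admissible.
\item A diagram $D$ satisfies $\prod_{(i,j)\in D}(t_i-y_j)\ge0$ for all admissible pairs with $t_1\le t_2\le\cdots$ if and only if it is a staircase diagram.
\end{enumerate}
\end{theorem}

The admissible pairs include those of Gao and Xiong, where $t_i\ge y_j$ for all $i,j$, and those of Graham, where $\y=\t$ is increasing. There are many others. For instance, let $\t$ be strictly increasing and $y_j=t_{\phi(j)}$. The pair is admissible exactly when $\phi(1)=1$ and $\phi(j+1)\le1+\max_{l\le j}\phi(l)$ for all $j$.

In cohomology fewer diagrams suffice. A \emph{barred tableau} of order $n$ is a semistandard tableau $(p_{l,j})_{l+j\le n}$ with entries in $[n]=\{1,\ldots,n\}$, some of them barred, in which every unbarred entry is strictly smaller than its right neighbor, if it has one. Its \emph{diagram} consists of the cells $(p_{l,j},j)$ with $p_{l,j}$ barred. Its \emph{weight} is the product of $t_i-y_j$ over the diagram.

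\begin{theorem}\label{thm:tableaux}
For $u,v,w\in S_n$, the coefficient $c_{u,v}^w(\y,\t)$ is an $\N$-linear combination of weights of barred tableaux of order $n$.
\end{theorem}

We prove this in a form that holds for the quantum cohomology of $G/B$ in every Lie type (Theorem~\ref{thm:general}). In type $A$, that form sharpens the quantum positivity theorem of Xiao and Yue \cite[Appendix A]{SamuelQ}. Triple Schubert calculus in the classical types is the subject of \cite{Classical}.

To prove Theorem~\ref{thm:main}, we realize the coefficient as the $K$-class of a module of logarithmic top forms over the space of matrices (Section~\ref{sub:application}). We then eliminate the matrix entries one at a time (Section~\ref{sub:log}), and the staircase condition comes from invariance under column operations. The elimination step is modeled on geometric vertex decomposition \cite{KMY} and on the degeneration \cite[Proposition 19.4.4]{AF} used in \cite{GX}. The use of Kawamata--Viehweg vanishing for such positivity goes back to Brion \cite{Brion}; see also \cite{AGM,Anderson}. Theorems~\ref{thm:region} and~\ref{thm:tableaux} are proved in Sections~\ref{sub:region} and~\ref{sub:tableaux}, and Section~\ref{sub:question} records what we leave open.

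\section{Proofs of the main theorems}\label{sec:proof}
\subsection{Staircase positivity over spaces of matrices}\label{sub:log}
We work over $\C$ and abbreviate ``simple normal crossings'' to snc. Fix $n$. Let $\TT=T\times T'$ be a product of two $n$-dimensional tori, with basic characters $\tau_1,\ldots,\tau_n$ and $\eta_1,\ldots,\eta_n$, written multiplicatively. Let $\Lambda$ be its weight lattice.

For a northwest-justified Young diagram $\mu\subseteq[n]^2$, let $M_\mu$ be the affine space with coordinates $z_{ij}$, $(i,j)\in\mu$. We let $\TT$ act so that the function $z_{ij}$ has character $e^{\chi_{ij}}=\eta_j/\tau_i$. The upper unitriangular group $U$ acts on $M_\mu$ by adding multiples of columns to later columns. Put $H=\TT\ltimes U$.

For a $\TT$-stable divisor $E$, we linearize $\cO(E)$ as a subsheaf of the rational functions.

\begin{definition}\label{def:log}
A \emph{log datum} of weight $\theta\in\Lambda\otimes\Q$ over $M_\mu$ consists of a smooth irreducible $H$-variety $X$, a projective $H$-equivariant morphism $X\to M_\mu$, a reduced $H$-stable snc divisor $\Sigma$, a $\TT$-linearized line bundle $\cL$, and $\Q$-divisors $\Delta,\Gamma$ supported on $\Sigma$, such that
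\begin{itemize}
\item[(L1)] $\cL=\cO(\Delta)\otimes e^\theta$ in $\Pic^{\TT}(X)\otimes\Q$;
\item[(L2)] $\Gamma$ is ample, and $\Delta-\varepsilon\Gamma$ has coefficients in $[0,1)$ for all small $\varepsilon>0$.
\end{itemize}
\end{definition}

The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} applies to a smooth variety $X$ that is projective over an affine variety. It says that $\omega_X\otimes\cL$ has no higher cohomology if $\cL$ is $\Q$-linearly equivalent to the sum of an ample divisor and a divisor with snc support and coefficients in $[0,1)$. This holds for a log datum, since $\cL\sim_\Q\varepsilon\Gamma+(\Delta-\varepsilon\Gamma)$. We put
\[h(X)=\operatorname{ch}H^0(X,\omega_X\otimes\cL).\]
This is the character of a finitely generated $\C[M_\mu]$-module. In particular, it is a formal series with coefficients in $\N$.

For $(i,j)\in\mu$, let $r_X(i,j)$ be the rank of the northwest $i\times j$ submatrix at the generic point of $X$. We set $r_X(i,j)=0$ if $ij=0$.

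\begin{lemma}\label{lem:point}
If $\mu=\varnothing$ and $h(X)\ne0$, then $\theta\in\Lambda$ and $h(X)\in\N e^\theta$.
\end{lemma}
\begin{proof}
Here $X$ is projective. Take a nonzero section of $\omega_X\otimes\cL$ of weight $\psi$. The coefficients of $\Delta$ are at most $1$. So, by (L1), a power of this section gives a section $\zeta$ of $\omega_X(\Sigma)^{\otimes k}$ of weight $k(\psi-\theta)$.

Let $\gamma$ be a cocharacter of $\TT$, let $x\in X$ be general, and put $x_0=\lim_{s\to0}\gamma(s)x$. Since $x$ lies in the open Bia\l ynicki-Birula cell, the weights of $\gamma$ on the tangent space at $x_0$ are nonnegative. The weight on the fiber of $\omega_X(\Sigma)$ at $x_0$ is minus the sum of some of them. The pullback of $\zeta$ under the orbit map $\A^1\to X$ is a homogeneous generator times a nonnegative power of $s$, and $s$ has weight $-1$. Hence $\langle\psi-\theta,\gamma\rangle\le0$. As $\gamma$ is arbitrary, $\psi=\theta$.
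\end{proof}

The next lemma removes one matrix entry.

\begin{lemma}\label{lem:cut}
Let $X$ be a log datum of weight $\theta$ over $M_\mu$. Let $(i,j)$ be a removable corner of $\mu$, and put $\nu=\mu\setminus\{(i,j)\}$ and $\chi=\chi_{ij}$. There are log data $\overline X,E_1,\ldots,E_s$ over $M_\nu$ such that $\overline X$ has weight $\theta$, each $E_a$ has weight $\theta+\lambda_a\chi$ with $0\le\lambda_a\le1$, and
\begin{equation}\label{eq:cut}
h(X)=h(\overline X)+\frac1{1-e^\chi}\sum_{a=1}^sh(E_a).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $r_{\overline X}=r_X$ and $r_{E_a}\le r_X$ on $\nu$, and $r_{E_a}(i-1,j-1)\le r_X(i,j)-1$;
\item[(b)] if $r_X(i,j-1)=i$, then $h(\overline X)=0$, and $h(E_a)=0$ whenever $\lambda_a<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $z=z_{ij}$, so that $M_\mu=\A^1\times M_\nu$. The group $H$ acts by affine maps between the fibers over $M_\nu$. Its action therefore extends to $\PP^1\times M_\nu$.

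\smallskip
\emph{The datum $\overline X$.} Sections of a multiple of $\Gamma$ give an $H$-equivariant closed embedding $X\subseteq M_\mu\times\PP^N$. Take the closure in $\PP^1\times M_\nu\times\PP^N$. There is a canonical log resolution by blow-ups that does not modify the locus where a pair is already snc \cite{BDMV}, \cite[Theorem 3.11]{BVP}, and its centers are stable under the connected group $H$. It produces a smooth $H$-variety $\overline X$, projective over $\PP^1\times M_\nu$, in which $X$ is the complement of the fiber
\[X_\infty=\sum_pm_pP_p\]
over $z=\infty$. The closure of $\Sigma$ and the prime divisors $P_p$ form an snc divisor $\overline\Sigma$. We allow $X_\infty=0$, in which case $s=0$ below.

The pullback of $\cO_{\PP^1}(1)\boxtimes\cO_{\PP^N}(1)$, minus a suitable small exceptional divisor, is ample. It restricts on $X$ to the class of a positive multiple of $\Gamma$. Hence $\Gamma$ extends to an ample $\Q$-divisor $\overline\Gamma$ supported on $\overline\Sigma$. Let $\gamma_p$ be its coefficient along $P_p$. After a small perturbation, the ratios $\gamma_p/m_p$ are distinct.

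The restriction $\Pic^\TT(\overline X)\to\Pic^\TT(X)$ is surjective, with kernel generated by the $\cO(P_p)$. So $\cL$ and $\Delta$ extend to $\overline\cL$ and $\overline\Delta$ satisfying (L1) with the same $\theta$. By twisting both by an integral combination of the $P_p$, we arrange that the coefficients $\delta_p$ of $\overline\Delta$ satisfy $0\le\delta_p-\varepsilon\gamma_p<1$ for small $\varepsilon>0$. Then $\overline X$ is a log datum of weight $\theta$ over $M_\nu$.

\smallskip
\emph{The data $E_a$.} For small $\varepsilon>0$ the numbers
\[\frac{\delta_p+c}{m_p}-\varepsilon\frac{\gamma_p}{m_p}\qquad(c=0,\ldots,m_p-1)\]
are distinct, lie in $[0,1)$, and have an order that does not depend on $\varepsilon$. List them increasingly as $\lambda_a-\varepsilon\kappa_a$ for $a=1,\ldots,s$, and let $E_a$ be the corresponding divisor $P_p$. Then $0\le\lambda_a\le1$. Put $R_a=E_1+\cdots+E_a$, so that $R_0=0$ and $R_s=X_\infty$. Define
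\[\Delta_a=\overline\Delta+R_{a-1}-\lambda_aX_\infty,\qquad\Gamma_a=\overline\Gamma-\kappa_aX_\infty.\]
Both have coefficient $0$ along $E_a$. If $P_p$ occurs $c$ times in $R_{a-1}$, then its coefficient in $\Delta_a-\varepsilon\Gamma_a$ is
\[\delta_p+c-\varepsilon\gamma_p-m_p(\lambda_a-\varepsilon\kappa_a).\]
This lies in $[0,1)$, because exactly $c$ of the numbers attached to $P_p$ precede $\lambda_a-\varepsilon\kappa_a$.

Near $X_\infty$ the function $z$ generates $\cO(X_\infty)$. Thus $\cO(X_\infty)|_{E_a}$ is the trivial bundle with character $e^\chi$. It follows that $\Gamma_a|_{E_a}$ is ample and that
\[\cL_a:=\overline\cL(R_{a-1})|_{E_a}=\cO(\Delta_a|_{E_a})\otimes e^{\theta+\lambda_a\chi}\quad\text{in }\Pic^\TT(E_a)\otimes\Q.\]
The other components of $\overline\Sigma$ cut out an $H$-stable snc divisor on $E_a$. So $E_a$, with $\cL_a$, $\Delta_a|_{E_a}$ and $\Gamma_a|_{E_a}$, is a log datum of the required weight.

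\smallskip
\emph{Proof of \eqref{eq:cut}.} The sheaves $\omega_{\overline X}\otimes\overline\cL(cX_\infty+R_a)$, for $c\ge0$ and $0\le a\le s$, form an increasing chain. Their global sections exhaust $H^0(X,\omega_X\otimes\cL)$. The first sheaf is $\omega_{\overline X}\otimes\overline\cL$, and by adjunction the successive quotients are $\omega_{E_a}\otimes\cL_a\otimes e^{c\chi}$. None of these has higher cohomology, so the characters add up to \eqref{eq:cut}. In the same way,
\begin{equation}\label{eq:partial}
\operatorname{ch}H^0\big(\overline X,\omega_{\overline X}\otimes\overline\cL(R_a)\big)=h(\overline X)+h(E_1)+\cdots+h(E_a).
\end{equation}

\smallskip
\emph{Proof of (a).} Only the last inequality needs an argument. Let $k=r_X(i,j)$. If $s>0$, then $z\ne0$ on $X$, so $k\ge1$. Let $f$ be a $k\times k$ minor of the northwest $(i-1)\times(j-1)$ submatrix. Bordering it by row $i$ and column $j$ gives a minor $zf+f'$, with $f'\in\C[M_\nu]$, that vanishes on $X$. Hence $f=-f'/z$ vanishes on $X_\infty$.

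\smallskip
\emph{Proof of (b).} Choose an $i\times i$ minor of the northwest $i\times(j-1)$ submatrix that is not identically zero on $X$. Let $X^\circ$ be the open set where it does not vanish. On $X^\circ$, Cramer's rule gives a combination of the first $j-1$ columns whose first $i$ entries are $(0,\ldots,0,1)$, with coefficients that depend only on those columns. Adding multiples of this combination to column $j$, by means of the action of $U$, defines an action of the additive group on $X^\circ$. This action preserves $\Sigma$, translates $z$, and fixes the other coordinates of $M_\mu$. Therefore $X^\circ\cong X'\times\A^1$, where $z$ is the coordinate on $\A^1$, and both $\Sigma$ and the map to $M_\nu$ are pulled back from $X'$.

Put $\lambda_0=0$, and suppose that $\omega_{\overline X}\otimes\overline\cL(R_a)$ has a nonzero section for some $0\le a\le s$. For sufficiently divisible $k$, its $k$-th power is a rational $k$-canonical form $\zeta$ with poles bounded by
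\[k(\overline\Delta+R_a)\le k(\overline\Sigma+\lambda_aX_\infty).\]
The inequality holds because $\overline\Delta$ and $\Delta_a+E_a$ have coefficients at most $1$.

Over the generic point of $X'$, the form $\zeta$ is a nonzero polynomial in $z$, times $(dz)^{\otimes k}$, times a form on $X'$. So it has a pole of order at least $2k$ along $X'\times\{\infty\}$. On the other hand, the rational map $X'\times\PP^1\dashrightarrow\overline X$ is defined at the generic point of that divisor, by properness. Near $X_\infty$, the form $z^{-k\lambda_a}\zeta$ is a section of $\omega_{\overline X}(\overline\Sigma)^{\otimes k}$. Logarithmic forms pull back to logarithmic forms, so the pole of $\zeta$ has order at most $k+k\lambda_a$. Thus $\lambda_a=1$. By \eqref{eq:partial}, this proves (b).
\end{proof}

For a cell $b\in[n]^2$, put $g_b=e^{\chi_b}/(1-e^{\chi_b})$. Write $M=M_{[n]^2}$.

\begin{theorem}\label{thm:log}
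If $X$ is a log datum of weight $0$ over $M$, then
\[h(X)=\sum_Dm_D\prod_{b\in[n]^2\setminus D}g_b,\qquad m_D\in\N,\]
where $D$ runs over the staircase diagrams contained in $[n]^2$.
\end{theorem}
\begin{proof}
Call a sequence of cells a \emph{diagonal} if it increases strictly in both coordinates. The walk of $D$ leaves each row at the first opportunity. Hence $p_D(j)>i$ if and only if $[i]\times[j-1]$ contains a diagonal of length $i$ that avoids $D$.

Remove the cells of $[n]^2$ one corner at a time, and apply Lemma~\ref{lem:cut} at each step. This writes $h(X)$ as a finite sum of terms, indexed by sequences of log data. Fix a nonzero term. All the series involved have nonnegative coefficients, so every datum in its sequence has $h\ne0$. Let $X_b$ be the datum from which the cell $b$ is removed. Let $C$ be the set of cells at which we pass to one of the $E_a$, and let $\lambda_b$ be the corresponding number $\lambda_a$. By Lemma~\ref{lem:point}, the term equals
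\begin{equation}\label{eq:leaf}
m\,e^\theta\prod_{b\in C}\frac1{1-e^{\chi_b}},\qquad\text{where }m\in\N\text{ and }\theta=\sum_{b\in C}\lambda_b\chi_b\in\Lambda.
\end{equation}

Let $C_1$ be the set of cells $(i,j)\in[n]^2$ such that $C\cap([i]\times[j-1])$ contains a diagonal of length $i$. Cells northwest of a given cell are removed after it. So Lemma~\ref{lem:cut}(a) and induction on $k$ give $r_{X_{b_k}}(b_k)\ge k$ for every diagonal $b_1,\ldots,b_k$ in $C$. Ranks do not increase along the sequence, and hence $r_{X_b}(i,j-1)=i$ for $b=(i,j)\in C_1$. By Lemma~\ref{lem:cut}(b), every $b\in C_1$ lies in $C$ and has $\lambda_b=1$.

Put $\lambda_b=0$ for $b\notin C$. The condition $\theta\in\Lambda$ says that the matrix $(\lambda_b)$ has integer row and column sums. View its entries as edges of the bipartite graph on rows and columns. No vertex meets exactly one fractional edge, so the fractional edges, if there are any, contain a cycle. Increase and decrease the entries alternately along this cycle, at the same rate, until one becomes an integer. Repeating this yields a $0$--$1$ matrix with the same row and column sums, and leaves the original integer entries unchanged. Thus $\theta=\sum_{b\in C'}\chi_b$ for some $C'$ with $C_1\subseteq C'\subseteq C$.

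Now \eqref{eq:leaf} equals
\[m\prod_{b\in C'}g_b\prod_{b\in C\setminus C'}(1+g_b)=m\sum_{C'\subseteq C''\subseteq C}\ \prod_{b\in C''}g_b.\]
Let $D=[n]^2\setminus C''$. If $(i,j)\in[n]^2$ and $p_D(j)>i$, then $[i]\times[j-1]$ contains a diagonal of length $i$ in $C''\subseteq C$. So $(i,j)\in C_1\subseteq C''$. Therefore $D$ is a staircase diagram.
\end{proof}

\subsection{Application to Grothendieck polynomials}\label{sub:application}
Let $\partial_i$ be the divided difference operator in $\x$, and put $\pi_if=\partial_i((1+\beta x_{i+1})f)$. For the longest element $w_0\in S_n$, we have $\G_{w_0}(\x;\y)=\prod_{i+j\le n}(x_i\ominus y_j)$. In general, $\pi_i\G_v$ equals $\G_{vs_i}$ if $vs_i<v$, and $-\beta\G_v$ otherwise. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, put
\[\varphi_w(f)=\big((\pi_{i_1}+\beta)\cdots(\pi_{i_\ell}+\beta)f\big)\big|_{\x=\t}.\]
Since $\G_v(\t;\t)=\delta_{v,\id}$, induction on $\ell$ gives $\varphi_w(\G_v(\x;\t))=\delta_{v,w}$. Hence
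\begin{equation}\label{eq:phi}
\tilde c_{u,v}^{\,w}(\y,\t)=\varphi_w\big(\G_u(\x;\y)\G_v(\x;\t)\big).
\end{equation}
This expression is regular at $\beta=0$. It is homogeneous of degree $d$ if $\beta$ is given degree $-1$.

Set $\beta=1$ for now, and choose $n$ with $u,v,w\in S_n$. Let $B$ and $B^-$ be the upper and lower triangular subgroups of $\GL_n$. Let $T$ be the diagonal torus, and let $\tau_i$ be the character of the $i$-th coordinate function on $\C^n$. We regard the columns of a matrix in $M$ as linear forms on $\C^n$, so that $\GL_n$ acts on $M$. With $F_\bullet$ the tautological flag on $\Fl_n=\GL_n/B$, we identify
\[1+x_i=[(F_i/F_{i-1})^*],\qquad1+t_i=\tau_i,\qquad1+y_j=\eta_j.\]
Then $g_{ij}^{-1}=t_i\ominus y_j$. We use three varieties over $\Fl_n$.

\smallskip
(i) Let $Z_w\to\Fl_n$ be the $B$-equivariant Bott--Samelson variety of our reduced word. It is a tower of $\PP^1$-bundles with sections, and the pullbacks of these sections form its snc boundary $\Sigma_w$. Each section is relatively ample, so there is an ample effective divisor $A_w$ with support exactly $\Sigma_w$. Consider a step of type $i$, with section $S$ and relative canonical bundle $\omega$. The class $\omega\otimes f$ pushes forward to $\pi_if$. By the sequence $0\to\omega\to\omega(S)\to\cO_S\to0$, the class $\omega(S)\otimes f$ pushes forward to $(\pi_i+1)f$. So $\varphi_w(f)$ is the equivariant Euler characteristic of $\omega_{Z_w}(\Sigma_w)\otimes f$.

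\smallskip
(ii) The Schubert variety $\Omega^v=\overline{B^-vB/B}$ has codimension $\ell(v)$ and rational singularities \cite[Section 3.4]{BK}. In our variables, the dual of the class $[\cO_{\Omega^v}]$ is $(-1)^{\ell(v)}\G_v(\x;\t)$ \cite{FL}. Let $Z^v\to\Omega^v$ be a $B^-$-equivariant resolution by blow-ups. We take it with a $B^-$-stable effective divisor $A^v$ of snc support such that $-A^v$ is relatively ample. By Grothendieck duality, $\omega_{Z^v/\Fl_n}$ pushes forward to $\G_v(\x;\t)$.

\smallskip
(iii) The matrix Schubert variety of $u$ consists of the matrices in $M$ whose northwest $i\times j$ submatrix has rank at most $\#\{k\le i\mid u(k)\le j\}$, for all $i,j$. It has codimension $\ell(u)$ and rational singularities, and the dual of its $K$-class is $(-1)^{\ell(u)}\G_u(\t;\y)$ \cite{Fulton,KM}. Resolve it as in (ii), equivariantly for $B\times(T'\ltimes U)$, and let $\mathcal Z_u$ be the associated fiber bundle over $\GL_n/B$. We obtain a projective map $\mathcal Z_u\to\Fl_n\times M$, whose relative canonical bundle pushes forward to $\G_u(\x;\y)$. We also obtain an invariant effective divisor $A_u$, with snc support in every fiber, such that $-A_u$ is ample relative to this map.

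\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundary strata of $Z_w$ are $B$-stable, and those of $Z^v$ are $B^-$-stable. Since $\operatorname{Lie}B+\operatorname{Lie}B^-=\mathfrak{gl}_n$, their maps to $\Fl_n$ are transverse. Hence
\[X=Z_w\times_{\Fl_n}Z^v\times_{\Fl_n}\mathcal Z_u\]
is smooth or empty. The pullbacks of $A_w,A^v,A_u$ to $X$ have no common components, and their sum has snc support. The group $H$ acts on $X$, with $T'\ltimes U$ acting through the last factor, and the map $X\to M$ is projective and equivariant.

The divisor $-A^v-A_u$ is ample relative to $X\to Z_w\times M$. So $\Gamma=kA_w-A^v-A_u$ is ample for large $k$. With $\Delta=\Sigma_w$ and $\cL=\cO(\Sigma_w)$, every connected component of $X$ is a log datum of weight $0$. Write $h(X)$ for the sum over the components.

The character of $H^0(M,\omega_M)$ is $\prod_bg_b$. Thus (i)--(iii), transverse base change and \eqref{eq:phi} give
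\[h(X)=\tilde c_{u,v}^{\,w}(\y,\t)\prod_{b\in[n]^2}g_b.\]
Theorem~\ref{thm:log} now yields \eqref{eq:stair} at $\beta=1$, and homogeneity restores $\beta$. If we set all $t_i=1$ and $y_j=0$, regularity at $\beta=0$ forces $m_D=0$ for $|D|<d$.

For the last assertion, enlarge $n$ if necessary so that $\sigma\in S_n$. Definition~\ref{def:log} over $M$ does not refer to the order of the rows. We may therefore apply Theorem~\ref{thm:log} with the rows listed as $\sigma(1),\ldots,\sigma(n)$.
\end{proof}

\subsection{The region of positivity}\label{sub:region}
\begin{lemma}\label{lem:sign}
Let $(\y,\t)$ be admissible with $t_1\le\cdots\le t_n$, and let $D\subseteq[n]^2$ be a staircase diagram. If none of the numbers $t_i-y_j$, $(i,j)\in D$, is zero, then all are positive.
\end{lemma}
\begin{proof}
Put $k_1=1$. Let $k_{j+1}=k_j+1$ if $y_j=t_{k_j}$, and $k_{j+1}=k_j$ otherwise. We claim that $y_j\le t_{k_j}$ for $j\le n$. Suppose that $j$ is the first exception, and put $a=t_{k_j}<y_j$. If $l<j$ and $y_l=a$, then $a\le t_{k_l}\le t_{k_j}=a$, so $k_{l+1}>k_l$. These indices $k_l$, together with $k_j$, are distinct positions at which $\t$ equals $a$. This contradicts \eqref{eq:adm}.

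Next, $p_D(j)\ge k_j$ by induction on $j$. Indeed, if $p_D(j)=k_j$ and $k_{j+1}>k_j$, then $t_{k_j}-y_j=0$. So $(k_j,j)\notin D$, and the walk also descends. For $(i,j)\in D$ we conclude that $i\ge k_j$, and hence $t_i\ge y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Admissibility is preserved by permuting $\t$. The ``if'' statements therefore follow from Lemma~\ref{lem:sign} and Theorem~\ref{thm:main}, applied with a permutation $\sigma\in S_n$ that sorts $t_1,\ldots,t_n$.

For the converse in (1), suppose that \eqref{eq:adm} fails for $j$ and $a$. We may take $j$ to be the first index with $y_j>a$. Let $k-1$ be the number of $l<j$ with $y_l=a$. There are indices $i_1<\cdots<i_k$ with $t_{i_1}=\cdots=t_{i_k}=a$. Take $u=s_j\cdots s_1$, so that $\S_u(\x;\y)=\prod_{l\le j}(x_1-y_l)$. Take permutations
\[v=(i_1,\ldots,i_k,\ldots),\qquad w=(i_k,i_1,\ldots,i_{k-1},\ldots)\]
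that agree after position $k$. Monk's rule gives
\[(x_1-t_{\pi(1)})\,\S_\pi(\x;\t)=\sum_{\pi'}\S_{\pi'}(\x;\t),\]
summed over the Bruhat covers $\pi'$ of $\pi$ that exchange position $1$ with some position $b>1$. Each such step lowers the entry in position $b$. So a chain of steps from $v$ to $w$ uses only positions $b\le k$, and the only such chain takes $b=2,3,\ldots,k$ in turn. Along it $t_{\pi(1)}=a$. It follows that the coefficient of $\S_w$ in $(x_1-a)^m\S_v$ is $\delta_{m,k-1}$. Therefore
\[c_{u,v}^w(\y,\t)=\prod_{l\le j,\ y_l\ne a}(a-y_l)<0.\]

For the converse in (2), let $j_0$ be the first column in which $D$ has a cell above its walk, and let $(i_0,j_0)$ be the highest such cell. Take $t_i=i$ for all $i$, and $y_{j_0}=i_0+\frac12$. For $j<j_0$ with $(p_D(j),j)\notin D$, take $y_j=p_D(j)$. Let all other $y_j$ be $0$. For $j\le j_0$ we have $y_j\le p_D(j)$, and the numbers $1,\ldots,p_D(j)-1$ occur among $y_1,\ldots,y_{j-1}$. So the pair is admissible. The factor at $(i_0,j_0)$ is negative, and all other factors are positive.
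\end{proof}

\subsection{Barred tableaux and other Lie types}\label{sub:tableaux}
The diagram $D$ of a barred tableau is a staircase diagram. Indeed, $p_{1,j}\ge p_D(j)$ by induction: if equality holds and the walk descends, then $p_{1,j}$ is unbarred, so $p_{1,j+1}>p_{1,j}$. The converse fails, for example for $\{(1,1),(1,2),(2,2)\}$.

We now work in equivariant cohomology, and identify a weight with the first Chern class of its one-dimensional representation. Thus $t_i$ is the weight of the $i$-th coordinate function $e_i$ on $\C^n$, and $x_i=c_1((F_i/F_{i-1})^*)$. The arguments below do not use Section~\ref{sub:log}.

\begin{lemma}\label{lem:tableaux}
For every $T$-stable closed subvariety $Y\subseteq\Fl_n$, the integral $\int_Y\S_{w_0}(\x;\y)$ is an $\N$-linear combination of weights of barred tableaux of order $n$.
\end{lemma}
\begin{proof}
For a bundle $Q$ with Chern roots $\xi_l$, put $e(Q;y)=\prod_l(\xi_l-y)$. The integrand is $\prod_je(Q_j;y_j)$, where $Q_j=F_{n-j}^*$. Each $Q_j$ is generated by $e_1,\ldots,e_n$ and surjects onto $Q_{j+1}$. We treat the factors in the order $j=1,2,\ldots$, and fill column $j$ of a tableau from the top.

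Start with $Q=Q_j$ on the current irreducible variety $Y$. Let $p$ be the least index such that $e_p$ is not identically zero in $Q$. Blow up its zero scheme, which does not change the integral. That scheme becomes an effective Cartier divisor $E$, possibly empty. The section $e_p$ then lies in a line subbundle of $Q$ with first Chern class $t_p+[E]$. If $Q'$ is the quotient, then
\[e(Q;y_j)\cap[Y]=e(Q';y_j)\cap\big((t_p-y_j)[Y]+[E]\big).\]
For the first term, record a barred $p$ and keep $Y$. For the second, record an unbarred $p$ and replace $Y$ by a component of $E$, counted with its multiplicity. Continue with $Q'$ until the rank is zero. Since $e_1,\ldots,e_p$ vanish in $Q'$, the column increases strictly. After the last column, the remaining integral $\int_Y1$ is $0$ or $1$.

It remains to check the rows. Let $b=p_{l,j}-1$ if $p_{l,j}$ is barred, and $b=p_{l,j}$ otherwise. On the variety reached at the end of column $j$, the sections $e_1,\ldots,e_b$ lie in the rank $l-1$ subbundle of $Q_j$ removed in the first $l-1$ steps. So their span in $Q_{j+1}$ has generic rank at most $l-1$. In column $j+1$, each step that records an entry $p\le b$ lowers the generic rank of their span in the current quotient, and no step raises it. Hence $p_{l,j+1}>b$, which is the required condition.
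\end{proof}

Let $G$ be a connected reductive group with opposite Borel subgroups $B$ and $B^-$, maximal torus $T$, and Weyl group $W$. Let $P=N_PL\supseteq B$ be a parabolic subgroup. Suppose given a surjection $L\to\GL_n$ with central kernel that takes $T$ to the diagonal matrices and $B\cap L$ to the upper triangular ones. Every subdiagram of type $A_{n-1}$ in a Dynkin diagram arises in this way, with $G$ the product of the simply connected group and $\C^\times$.

The positive roots of $L$ are the $t_i-t_j$ with $i>j$. Let $\Phi_P$ be the set of roots of $N_P$, and write $\Omega^u=\overline{B^-uB/B}$ for $u\in W$. Define $\xi^u(\y)\in H_T^*(G/B)[\y]$ as the polynomial of degree at most $n-j$ in each $y_j$, $j\in[n]$, such that
\[\xi^u(t_{\sigma(1)},\ldots,t_{\sigma(n)})=[\sigma\Omega^u]_T\qquad\text{for all }\sigma\in S_n.\]
It is unique by localization on $\Fl_n$, since the allowed monomials give a basis of $H_T^*(\Fl_n)$. Its existence is shown in the proof below. For $G=L=\GL_n$, it is the class of $\S_u(\x;\y)$ by \cite[Section 16.5]{AF}.

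\begin{theorem}\label{thm:general}
Let $u,v,w\in W$, and let $\mathbf d$ be a curve degree. The coefficient of $q^{\mathbf d}[\Omega^w]_T$ in the equivariant quantum product $\xi^u(\y)\star[\Omega^v]_T$ is an $\N$-linear combination of products $f\cdot\prod_{\alpha\in A}\alpha$, where $f$ is the weight of a barred tableau of order $n$ and $A\subseteq\Phi_P$.
\end{theorem}
\begin{proof}
Identify $\mathcal B=P/(L\cap B^-)$ with $N_P\times\Fl_n$, sending the base point to the identity and the opposite flag. Then $H_T^*(\mathcal B)=H_T^*(\Fl_n)$. Let $\mathcal X\subseteq\mathcal B\times G/B$ be the bundle whose fiber over the coset of $p$ is $p\,\Omega^u$. The fiber over the fixed flag $\sigma w_0$ is $\sigma\Omega^u$, and this flag has class $\S_{w_0}(\x;t_{\sigma(1)},\ldots,t_{\sigma(n)})$ in $\Fl_n$. Hence
\[\xi^u(\y)=\int_{\Fl_n}\S_{w_0}(\x;\y)\cdot[\mathcal X]_T\]
has the defining properties.

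The varieties $\Omega^v$ and $\overline{BwB/B}$ are in general position. By Kleiman's theorem, the coefficient in question is therefore $\int_R\xi^u(\y)$ for the effective $T$-stable cycle
\[R=\mathrm{ev}_{1*}\big[\mathrm{ev}_2^{-1}(\Omega^v)\cap\mathrm{ev}_3^{-1}(\overline{BwB/B})\big],\]
where the $\mathrm{ev}_i$ are the evaluation maps of $\overline M_{0,3}(G/B,\mathbf d)$; see \cite{Mihalcea}. For $\mathbf d=0$ this is a Richardson variety.

The multiplication $P\times B^-\to G$ is smooth, and the action $G\times\Omega^u\to G/B$ is flat. The composite $P\times B^-\times\Omega^u\to G/B$ factors through a smooth surjection onto $\mathcal X$, so $\mathcal X\to G/B$ is flat. Pulling $R$ back to $\mathcal X$ and pushing it to $\mathcal B$ gives an effective $T$-stable cycle $Z$ with
\[\int_R\xi^u(\y)=\int_{\Fl_n}\S_{w_0}(\x;\y)\cdot[Z]_T.\]

As a $T$-variety, $N_P$ is a product of lines of weights $\alpha\in\Phi_P$. Write $\mathcal B=\A^1_\alpha\times S$, let $\overline Z$ be the closure of $Z$ in $\PP^1\times S$, and let $\mathrm{pr}$ be the projection to $S$. The relation $[0]=[\infty]+\alpha$ on $\PP^1$ gives
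\[[Z]_T=\mathrm{pr}_*\big([\infty]\cdot[\overline Z]_T\big)+\alpha\cdot\mathrm{pr}_*[\overline Z]_T\quad\text{in }H_T^*(S).\]
Both pushforwards are classes of effective $T$-stable cycles. We repeat this for each root of $\Phi_P$, and then apply Lemma~\ref{lem:tableaux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tableaux}]
Take $G=L=\GL_n$ and $\mathbf d=0$ in Theorem~\ref{thm:general}. Then $\Phi_P=\varnothing$.
\end{proof}

For $G=L=\GL_n$ and arbitrary $\mathbf d$, the coefficients in Theorem~\ref{thm:general} are the quantum triple coefficients of \cite{SamuelQ}. For any $G$, setting $\y=\t$ turns each term into zero or a product of positive roots. So the theorems of Graham \cite{Graham} and Mihalcea \cite{Mihalcea} for $G/B$ are also recovered term by term.

\subsection{A question for Grothendieck polynomials}\label{sub:question}
The numbers $m_D$ in Theorem~\ref{thm:main} are sums of dimensions of spaces of sections, and we do not give a combinatorial rule for them. We have also not been able to carry the sharper shape of Theorem~\ref{thm:tableaux} over to $K$-theory.

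\begin{question}
Can the sum \eqref{eq:stair} be restricted to diagrams of barred tableaux for arbitrary $\beta$?
\end{question}

\end{document}
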